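\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\T{\mathbb T}
\def\e{\epsilon}\def\la{\lambda}
\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cE{\mathcal E}\def\cK{\mathcal K}
\def\cN{\mathcal N}\def\cO{\mathcal O}\def\cS{\mathcal S}
\def\bx{{\bf x}}\def\bp{{\bf p}}

\begin{document}
\title{The optimal stability exponent in the perturbed central force problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study analytic perturbations of size $\e$ of the spatial central force problem, for any analytic potential which is neither Keplerian nor harmonic. In a compact region of bounded motions, and on all but finitely many energy levels, the modulus of the angular momentum is stable for times $\exp(\e^{-1}|\log\e|^{-12})$. The time previously known was $\exp(c\e^{-1/4})$. Circular orbits, separatrices and points where quasiconvexity fails are included. Examples of drift in time $\exp(C/\e)$ show that the exponent $1$ is optimal in the class of perturbations considered.
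\end{abstract}

\section{Introduction and statement of the main result}

Nekhoroshev's theorem \cite{Nek} confines the actions of a nearly integrable analytic system for times $\exp(c\e^{-a})$, and a basic problem is to find the best exponent $a$. For perturbations of the spatial central motion, Bambusi, Fus\`e and Sansottera \cite{BFS}, continuing \cite{BF}, obtained $a=1/4$ away from some hypersurfaces of the phase space. Here we show that the right exponent is $1$, and that only finitely many energy levels have to be removed.

On $\Pi=(\R^3\setminus\{0\})\times\R^3$ consider
\[
H(\bx,\bp)=\frac{|\bp|^2}{2}+V(|\bx|),\qquad M=\bx\times\bp,\qquad L=|M|,
\]
with $V$ real analytic on $(0,\infty)$. Throughout, $V$ is neither Keplerian nor harmonic: it is not of the form $c-k/r$ or $c+kr^2$ with $k>0$. Let $\cB$ be the set of points whose connected component in the level set of $(H,L)$ is compact. The perturbed Hamiltonian is
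\begin{equation}\label{He}
H_\e=H+\e P+\e^2Q_\e,\qquad \e>0 .
\end{equation}
Here $P$ is any real analytic function on $\Pi$. The $Q_\e$ are real analytic, and uniformly bounded on some complex neighbourhood of each compact subset of $\Pi$. The setting of \cite{BFS} is $Q_\e=0$.

\begin{theorem}\label{main}
For every compact $\cC\subset\cB$ there is a finite set $\cE\subset\R$, depending only on $V$ and $\cC$, with the following property. Given $E\notin\cE$ and $d>0$, there are $\e^*,C>0$ such that, for $\e<\e^*$, every orbit of $H_\e$ starting in $\cC$ with $|H-E|\le\e$ satisfies
\begin{equation}\label{est}
|L(t)-L(0)|\le d,\qquad |H(t)-H(0)|\le C\e
\end{equation}
for
\[
|t|\le T_\e:=\exp\bigl(\e^{-1}|\log\e|^{-12}\bigr).
\]
For almost every $E$ the condition $|H-E|\le\e$ can be replaced by $|H-E|\le\eta$, with $\eta>0$ independent of $\e$.
\end{theorem}

\begin{theorem}\label{sharp}
Assume $\cB\ne\emptyset$ and take $P=M_1M_2$. There are a compact $\cC\subset\cB$, an energy $E\notin\cE$, constants $d,C>0$, and real entire functions $Q_\e$, bounded by $1$ on $|\mathrm{Im}(\bx,\bp)|\le1$, with the following property. For every small $\e$, some orbit of $H_\e$ starting in $\cC$ with $|H-E|\le\e$ satisfies $|L(t)-L(0)|>d$ at a time $0<t\le\exp(C/\e)$.
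\end{theorem}

The threshold $\e^*$ in Theorem \ref{main} depends on the singularities of the average of $P$. For shorter times we have constants depending only on the analytic norm of the perturbation, and a quantitative confinement.

\begin{theorem}\label{unif}
If $H(\cC)\cap\cE=\emptyset$ and $d>0$, then for small $\e$ the estimates \eqref{est} hold for all initial data in $\cC$ and $|t|\le\exp(c\e^{-1/2})$. If $\cC$ lies in the region where $H$ has generalized action-angle variables and is quasiconvex, they hold for the same times with $d=C\e^{1/3}|\log\e|^3$.
\end{theorem}

\begin{remark}
We do not determine the best power of the logarithm in $T_\e$, and Theorem \ref{main} gives no rate for $d$ in terms of $\e$. The example in Theorem \ref{sharp} uses the term $Q_\e$; we do not prove optimality within the smaller class $Q_\e=0$. The set $\cE$ cannot be dropped (Remark \ref{fish}).
\end{remark}

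We now compare these results with earlier ones. The main theorem of \cite{BFS} concerns the region in the second part of Theorem \ref{unif}. It gives confinement $\e^{1/4}$ for times $\exp(c\e^{-1/4})$, so Theorem \ref{unif} improves both exponents. The value $1/4$ is the exponent $1/(2n)$ of Lochak and P\"oschel \cite{Loc,Pos} for $n=2$ frequencies, carried over to superintegrable systems as in \cite{Fas}. For quasiconvex systems with $n$ degrees of freedom, Bounemoura and Marco \cite{BM} reached $1/(2n-2)$ by observing that a drifting orbit has to cross resonances. Zhang and Zhang \cite{ZZ} came arbitrarily close to $1/(2n-4)$ by first normalizing up to logarithmic order. We use both ideas. The methods of \cite{BM,ZZ} suggest at best the exponent $1/2$ for our problem, and for quasiconvex systems with three degrees of freedom Bessi's example \cite{Bes} shows that $1/2$ cannot be exceeded. It is the degeneracy of the central motion that permits the exponent $1$.

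The strategy is as follows. Since $H$ is almost constant, it suffices to find a dense family of barriers for $L$. We place them at resonances $p/q$ between the two frequencies, with $q\approx|\log\e|^2$. There the system is extremely close to an integrable one, in which the direction of $M$ follows the level curves of a function $G$ on the sphere with speed $O(\e)$. A linear combination $e$ of the actions is conserved for the time $T_\e$ in a layer of width about $\e$ around the resonance. To leave the layer, an orbit must change $G$, and the twist of the three-frequency system normally prevents this. For degenerate $P$ the twist can vanish along a line, and the orbit can slide along it. We prove that such a channel never reaches a separatrix of $G$ and that $e$ cannot change along it. The required estimates near degenerate critical levels of $G$ come from resolution of singularities. Analytic geometry was used in Nekhoroshev theory, in a different way, by Niederman \cite{Nie}. Theorem \ref{sharp} is a version of Arnold's mechanism \cite{Arn}, treated by a separatrix map as in \cite{Tre}.

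\smallskip
\noindent\emph{Conventions.} We put $\la=\log(1/\e)$. A quantity is \emph{polynomial} if it is $O(\e^{-n})$ for some $n$, and \emph{negligible} if it is $O(\e^n)$ for every $n$. The constants $c,C$ and all $o(1)$ terms are uniform with respect to the orbit.

\section{Generalized action-angle variables and exceptional energies}

Put $F_E(r)=2r^2(E-V(r))$, so that $r^2p_r^2=F_E(r)-L^2$. A compact component of $\{H=E,\ L=l\}$ is \emph{regular} if $l>0$ and it projects onto an interval $[r_-,r_+]$, where $r_\pm$ are simple roots of $F_E=l^2$ and $F_E>l^2$ between them.

We recall the local structure near such a component \cite{BFS,Fas}. On a neighbourhood $\cO$, the radial action $I_1$ and $I_2=L$ are analytic and generate a free action of $\T^2$, and $H=h(I)$. The quotient of a level set of $I$ is the unit sphere of the directions $z=M/L$. Its symplectic form is $L\sigma$, where $\sigma$ is the area form. Over a disc of the sphere, $I$ can be completed to canonical coordinates by two angles $\alpha$ and two further variables. Write $\omega^0=\nabla h$. Then $\omega^0_1>0$, and we set
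\[
\nu^0(E,L)=\frac{\omega_2^0}{\omega_1^0}=\frac1\pi\int_{r_-}^{r_+}\frac{L\,dr}{r\sqrt{F_E(r)-L^2}},\qquad \kappa=\partial_L\nu^0(E,L).
\]
Quasiconvexity of $h$ is equivalent to $\kappa\ne0$.

\begin{lemma}\label{nbd}
Given a compact $\cC\subset\cB$, there are $d_0>0$ and a compact $\cN\subset\cB$, which is a union of components of level sets, such that every path from $\cC$ along which $H$ and $L$ vary by at most $d_0$ stays in $\cN$. For each $E$ and all but finitely many $l$, the set $\cN\cap\{H=E,\ L=l\}$ consists of finitely many regular components.
\end{lemma}
\begin{proof}
A compact component has a relatively compact neighbourhood $U$ whose boundary misses the level set. For small $d$, the part of $U$ where $(H,L)$ is within $3d$ of its value on the component is compact and is a union of components. Cover $\cC$ by the interiors of finitely many of the smaller sets obtained with $d$ in place of $3d$, and let $\cN$ be the union of the larger ones. If $F_E$ is constant there are no compact components of energy $E$. Otherwise $F_E$ has finitely many critical points in the radial range of $\cN$.
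\end{proof}

Let $\cE$ be the set of energies $E$ such that $\kappa(E,\cdot)$ vanishes identically near some regular component of energy $E$ contained in $\cN$. The following is proved in Appendix \ref{appA}.

\begin{proposition}\label{finite}
The set $\cE$ is finite.
\end{proposition}

\begin{remark}\label{fish}
Exceptional energies do occur. For Maxwell's fish-eye $V=-(1+r^2)^{-2}$ one has $\nu^0\equiv1$ at $E=0$; see \cite{AB} for many smooth examples. If $\nu^0(E,\cdot)\equiv p/q$, there is no exponential stability. Indeed, put $k=(-p,q)$ and take $P$ analytic and $C^1$-close to $\sin(k\cdot\alpha)$ near a torus of energy $E$. Start on this torus with $k\cdot\alpha=0$. Since $H-E=O(\e)$, the quantities $I$, $z$ and $k\cdot\alpha$ have speed $O(\e)$. Thus $|\dot L|\ge\e q/2$ for a time $c/\e$. We do not treat levels on which $\nu^0$ is an irrational constant.
\end{remark}

\section{Statement of the barrier results}

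An \emph{oval} of a function $G$ on $S^2$ is a component of a level set which contains no critical point. Its \emph{time form} $dt$ is defined by $dG\wedge dt=\sigma$, and the same formula is used on complex level curves. The next lemma is proved in Appendix \ref{appB}.

\begin{lemma}\label{key}
Let $G_b$ be a real analytic family of functions on $S^2$, with $b$ in an open subset of $\R^n$, and let $\cS$ be a small complex neighbourhood of $S^2$. Almost every $b_0$ has a neighbourhood on which the critical values of $G_b$ are distinct analytic functions of $b$, and on which the following holds with uniform constants.

Let $g\in\R$ have distance at least $\rho\in(0,1]$ from the critical values. Let $f$ be holomorphic on $\cS$, with $|f|\le c\rho$. Then each oval $\Gamma$ of $\{G_b=g\}$ deforms, holomorphically in $f$, into a closed curve $\Gamma_f\subset\{G_b+f=g\}\subset\cS$. On $\Gamma_f$ one has $|d(G_b+f)|\ge c\rho$, and the time form is $1+O(\sup|f|/\rho)$ times that of $\Gamma$. For real $f$, the curves $\Gamma_f$ are the components of the real level set.
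\end{lemma}

Let $\bar P(I,z)$ be the average of $P$ over $\T^2$. A regular component $(E_0,L_0)$ with $\kappa\neq0$ is \emph{good} if Lemma \ref{key} holds at $L_0$ for the family $L\mapsto\bar P(I(E_0,L),\cdot)$. It is \emph{very good} if the lemma holds at $(E_0,L_0)$ for the family depending on both $E$ and $L$. An orbit \emph{crosses} an interval if, while remaining in $\cO$, its value of $L$ goes from one end of the interval to the other.

\begin{proposition}\label{bar1}
Fix $C_0$ and a compact set of regular components with $\kappa\ne0$. There are $c,C$ such that, for small $\e$ and every component $(E,l)$ of this set, no orbit with $|H-E|\le C_0\e$ crosses $|L-l|\le C\e^{1/3}\la^3$ in a time shorter than $\exp(c\e^{-1/2})$.
\end{proposition}

\begin{proposition}\label{bar2}
Let $(E_0,L_0)$ be good and $E_\e=E_0$, or let it be very good and $E_\e\to E_0$. Fix $C_0$ and a small $d'>0$. For small $\e$, no orbit with $|H-E_\e|\le C_0\e$ crosses $|L-L_0|\le d'$ in a time at most $T_\e$.
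\end{proposition}

\begin{proof}[Proof of Theorems \ref{main} and \ref{unif}]
We may take $d\le d_0$. As long as the orbit is in $\cN$, conservation of $H_\e$ gives $|H(t)-H(0)|\le C\e$. Fix $E\notin\cE$. Away from finitely many $l$, the components of energy $E$ in $\cN$ belong to finitely many analytic families, on each of which $\kappa$ has isolated zeros. Hence, for almost every $l$, all components of $\cN$ at $(E,l)$ are good.

Choose finitely many such $l$, forming a $d/4$-dense subset of $[0,\max_\cN L]$. Take $d'<d/8$ so small that the points of $\cN$ with $|H-E|,|L-l|\le d'$ lie in disjoint neighbourhoods $\cO$ of these components. An orbit along which $L$ varies by $d$ crosses one of the intervals $|L-l|\le d'$. Proposition \ref{bar2} gives the first assertion of Theorem \ref{main}.

By Fubini's theorem, for almost every $E$ the components can be chosen very good. If the last assertion failed at such an $E$, there would be $\e_n\to0$ and crossing orbits with initial energies $E_n\to E$, against Proposition \ref{bar2}.

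The first part of Theorem \ref{unif} follows in the same way from Proposition \ref{bar1} and the compactness of $H(\cC)$. For the second part, apply Proposition \ref{bar1} with $E=H(0)$ and $l=L(0)\pm2C\e^{1/3}\la^3$.
\end{proof}

\section{Normal forms and proof of Proposition \ref{bar1}}

We use a variant of the standard averaging scheme \cite{Nei,Loc,Pos} which needs no coordinates. Let $A=(A_1,\dots,A_n)$ generate an action of $\T^n$. Let $D_\theta$, $0<\theta\le1$, be increasing complex domains, invariant under the real action, with sup norms $|\cdot|_\theta$. Assume that there is $a>0$ such that, for $\theta'<\theta$,
\begin{equation}\label{scale}
\text{the flow of any holomorphic $u$ maps $D_{\theta'}$ into $D_\theta$ for complex }|t|\le a(\theta-\theta')^2/|u|_\theta .
\end{equation}
We say that $W$ has \emph{speed} $v$ if its flow maps $D_{\theta'}$ into $D_\theta$ for $|t|\le(\theta-\theta')/v$. Harmonics and averages $\langle\cdot\rangle$ refer to the torus action.

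\begin{lemma}\label{avg}
Let $F=\omega\cdot A+W+f$ be real analytic on $D_1$, where $W$ has speed $v$. Let $\beta>0$, $N\ge1$ and $\varrho=N^2|f|_1/(\beta a)$. Suppose that $Nv/\beta+\varrho$ is less than a small absolute constant. Then there is a real canonical map $\Phi:D_{3/4}\to D_1$, whose image contains $D_{1/2}$, such that
\[
F\circ\Phi=\omega\cdot A+W+Z+R,\qquad |Z|_{3/4}\le C|f|_1,\qquad |R|_{3/4}\le2^{-N}|f|_1,
\]
and $Z$ has only harmonics with $|k\cdot\omega|<\beta$. Moreover $|u\circ\Phi-u|_{3/4}\le C\varrho|u|_1$ for every $u$. If $W$ is invariant, then $|\langle Z\rangle-\langle f\rangle|_{3/4}\le C\varrho|f|_1$.
\end{lemma}
\begin{proof}
Cauchy's estimate in time gives
\[
|\{u,u'\}|_{\theta'}\le\frac{|u|_\theta|u'|_\theta}{a(\theta-\theta')^2},\qquad |\{W,u\}|_{\theta'}\le\frac{v|u|_\theta}{\theta-\theta'}.
\]
Take an even $\psi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. Let $f^\flat$ be obtained by multiplying the $k$-th harmonic of $f$ by $\psi(k\cdot\omega/\beta)$. Let $\chi$ be the solution of $\{\omega\cdot A,\chi\}=f^\flat-f$ obtained by dividing by $k\cdot\omega$. The functions $\psi(\xi)$ and $(1-\psi(\xi))/\xi$ lie in $H^1(\R)$, so they are Fourier transforms of integrable functions. Hence $f^\flat$ and $\chi$ are convolutions of $f$ along the flow of $\omega\cdot A$, and $|f^\flat|_\theta\le C|f|_\theta$, $|\chi|_\theta\le C|f|_\theta/\beta$.

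Start from $Z_0=0$, $f_0=f$, and make $N$ steps, each reducing $\theta$ by $1/(4N)$. Let $\Phi_j^t$ be the flow of $\chi_j$. The map $\Phi^1_j$ replaces $Z_j$ by $Z_{j+1}=Z_j+f_j^\flat$, and $f_j$ by
\[
f_{j+1}=\int_0^1\{W+Z_j+tf_j+(1-t)f_j^\flat,\chi_j\}\circ\Phi_j^t\,dt .
\]
Thus $|f_{j+1}|\le C(Nv/\beta+\varrho)|f_j|\le|f_j|/2$. The statements on $\Phi$ follow by summing over $j$. If $W$ is invariant, then $\langle\{W,\chi_j\}\rangle=0$, and the rest of $f_{j+1}$ is $O(\varrho|f_j|)$. This gives the last estimate.
\end{proof}

For the action of $\T^2$, fix an invariant metric on a complex neighbourhood of $\cO$. For a real $I^*$ and $r\le s$, let $D(r,s)$ be the set of points with $|I-I^*|<r$ whose distance from the real level set $\{I=I^*\}$ is less than $s$. We take $s$ small and fixed, and $D_\theta=D(\theta r,\theta s)$. Cauchy's estimates bound $\{I,u\}$ by $C|u|_\theta/((\theta-\theta')s)$, and the vector field of $u$ by $C|u|_\theta/((\theta-\theta')r)$. So \eqref{scale} holds with $a=cr$. An invariant $W$ conserves $I$, and therefore has speed $C\sup|dW|$. Imaginary translations along the torus show that harmonics decay like $e^{-c|k|}$ on smaller domains.

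\begin{lemma}\label{first}
Suppose that $\nu^0=p/q$ at $I^*$, in lowest terms, with $\la^2\le q\le\e^{-1/3}\la^{-3}$. Put $r=c/(q\la^2)$. There is a real canonical map $\Phi$, moving $I$ by $O(\e q\la^4)=o(r)$, such that on $D(r/2,s/2)$
\[
H_\e\circ\Phi=h(I)+\e G+R .
\]
Here $R$ is negligible, $G$ is invariant and $|G-\bar P|\le C\e q^2\la^6$. On $D(r/3,s/3)$, $dG$ is bounded.
\end{lemma}
\begin{proof}
Apply Lemma \ref{avg} with $\omega=\omega^0(I^*)$, $W=h-\omega\cdot I$, $f=\e P+\e^2Q_\e$, $\beta=\omega_1/q$ and $N=\lceil\la^2\rceil$. Then $v\le Cr$ and $\varrho\le C\e q^2\la^6$. The harmonics of $Z$ are multiples of $(-p,q)$, so $Z-\langle Z\rangle=O(e^{-cq})$. Put $\e G=\langle Z\rangle$. Finally, $|d(G-\bar P)|\le C\e q^3\la^8\le C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bar1}]
Take a prime $q$ between $\frac12\e^{-1/3}\la^{-3}$ and $\e^{-1/3}\la^{-3}$, and a non-integer $p/q$ within $2/q$ of $\nu^0(E,l)$. Apply Lemma \ref{first} at the point $I^*$ of energy $E$ where $\nu^0=p/q$. Let $I^\sharp$ be the point of energy $E$ where $\nu^0=p/q+\sqrt\e/q$; its distance from $I^*$ is $o(r)$. In the new variables, a crossing orbit passes within $C\e$ of $I^\sharp$.

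Apply Lemma \ref{avg} on a domain centred at $I^\sharp$, of radius a large multiple of $\e$. Take $\omega=\omega^0(I^\sharp)$, $W=h-\omega\cdot I+\e G$, $f=R$, $\beta=\omega_1\sqrt\e/2$ and $N=\lfloor c/\sqrt\e\rfloor$. This is allowed because $v\le C\e$ and $\varrho$ is negligible. We have
\[
k\cdot\omega/\omega_1=(k_1q+k_2p+k_2\sqrt\e)/q .
\]
For $k\neq0$ with $|k_2|\le1/(2\sqrt\e)$ this has modulus at least $\sqrt\e$: either $k_1q+k_2p\ne0$, or $|k_2|\ge q$. Hence $Z-\langle Z\rangle=O(e^{-c/\sqrt\e})$. So both actions are constant up to negligible errors for a time $\exp(c'/\sqrt\e)$, and the orbit cannot cross.
\end{proof}

\section{Proof of Proposition \ref{bar2}}

In this section $\kappa$ and $\omega_*$ denote the values of $\kappa$ and $\omega_1^0$ at $(E_0,L_0)$. We assume $\kappa>0$. If $\kappa<0$, one exchanges increasing and decreasing values of $G$ throughout.

\subsection{The neighbourhood of a resonance}

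Take a prime $q\in[\la^2,2\la^2]$ and a non-integer $p/q$ within $2/q$ of $\nu^0(E_0,L_0)$. Let $I^*$ be the point where $h=E_\e$ and $\nu^0=p/q$. It tends to $I^0=I(E_0,L_0)$. We apply Lemma \ref{first} and work in the new variables. The function $G(I,z)$ is holomorphic for $|I-I^*|<c\la^{-4}$ and $z$ in a fixed complex neighbourhood of $S^2$. There it differs from $\bar P$ by $O(\e\la^{10})$. Put
\[
H_0=h+\e G,\qquad J=L-I_2^*,\qquad e=-(I_1-I_1^*)-\frac pq J .
\]
A crossing orbit has $J=0$ at some time $t_0$. Let $e_0,g_0$ be the values of $e,G$ at that time. We shall prove that
\begin{equation}\label{goal}
|e(t)-e_0|<\e^3\qquad\text{for }|t-t_0|\le T_\e .
\end{equation}

Along the orbit, $H_0$ equals a constant $E_1=E_\e+O(\e)$ up to a negligible error. Up to such errors, which are harmless below, $I_1$ is determined by $L$ and by the value $g$ of $G$, through $h(I)=E_1-\e g$. A \emph{state} is a pair $(L,g)$ together with a component of $\{G(I,\cdot)=g\}$. Distances between nearby states are measured in $(L,g)$. The \emph{depth} of a state is $\Delta=g_0-g$. Since $\partial_Le=\nu^0-p/q$ and $\partial_ge=\e/\omega_1^0$,
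\begin{equation}\label{parab}
e-e_0=(1+o(1))\frac{\kappa J^2}{2}-(1+o(1))\frac{\e\Delta}{\omega_*}+O(\e|J|).
\end{equation}
We only consider states in the \emph{band} $|e-e_0|\le2\e^3$. There $|J|\le C\sqrt\e$, so \eqref{goal} implies the proposition.

Put $G^*=\bar P(I^*,\cdot)$ and $G^0=\bar P(I^0,\cdot)$. By Lemma \ref{key}, the critical values of $G^*$ converge to those of $G^0$ and are separated by more than $4c_0$, for some small fixed $c_0>0$. We can therefore choose $\Delta_0\in\{\e\la^{12},\e\la^{15}\}$ so that one of the following holds:
\begin{itemize}
\item[(A)] every critical value of $G^*$ is at distance more than $\la\Delta_0$ from $g_0$;
\item[(B)] some critical value of $G^*$ is at distance less than $\Delta_0/\la$ from $g_0$.
\end{itemize}
By \eqref{parab}, in the band,
\begin{equation}\label{JD}
J^2=(2+o(1))\frac{\e\Delta}{\kappa\omega_*}\quad\text{if }\Delta\ge\Delta_0/4,\qquad |J|\le C\e\la^{15/2}\quad\text{if }\Delta\le4\Delta_0 .
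\end{equation}
Put $K=\lfloor\e^{-1}\la^{-11}\rfloor$. Then $T_\e e^{-cK}$ is negligible for every $c>0$.

\begin{lemma}\label{inner}
On a time interval of length at most $T_\e$ during which the orbit is in the band and $\Delta\le\Delta_0$, the variation of $e$ is negligible.
\end{lemma}
\begin{proof}
Apply Lemma \ref{avg} on the domain of radius $\e\la^8$ centred at $I^*$, which contains this piece of orbit by \eqref{JD}. Take $\omega=\omega^0(I^*)$, $W=H_0-\omega\cdot I$, $f=R$, $\beta=\omega_1/q$ and $N=K$. Then $Nv/\beta=O(1/\la)$ and $\varrho$ is negligible. The function $e=-\omega\cdot(I-I^*)/\omega_1$ commutes with $W$ and $Z$.
\end{proof}

\subsection{The third action}

Consider the finitely many ovals of $G^0$ whose level lies $c_0$ below a critical value. Continue each of them towards lower levels $g$, as long as the period $\tau^0$ satisfies $d\tau^0/dg>0$. Each family ends either at an oval with $d\tau^0/dg\le0$, or at a nondegenerate minimum of $G^0$.

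To see this, note that the periods are bounded. If the ovals accumulate at a critical point, Gronwall's lemma shows that they shrink to it. Their normalized velocity vectors then have a limit which is a nonzero periodic solution, with zero mean, of the linearized equation. So the point is a nondegenerate extremum.

Let $\cK\subset S^2$ be the union of these closed families. A state in the band is \emph{tame}, with \emph{radius} $\rho$, in the following cases:
\begin{itemize}
\item case (A) holds and $\Delta_0/4\le\Delta\le4\Delta_0$, with $\rho=\la\Delta_0/2$;
\item case (B) holds and $\Delta_0/4\le\Delta\le2c_0$, with $\rho=\Delta/2$;
\item case (B) holds, $\Delta\ge c_0/2$, and the state lies in a small fixed neighbourhood of $\cK$, with $\rho=1$.
\end{itemize}
In the first two cases $g$ has distance at least $\rho$ from the critical values of $G^*$. Put $\tilde\rho=\min(\rho,\la^{-5})$. Then $\tilde\rho\ge c\Delta\la^{-5}$, and \eqref{JD} gives
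\begin{equation}\label{small}
\e\le|J|,\qquad \frac{|J|}{\tilde\rho}=O(\la^{-1}),\qquad \frac{\e\Delta}{\tilde\rho^2}=O(\la^{-2}).
\end{equation}

Let $y=Y(I,g)$ be $L/2\pi$ times the area of the disc bounded by the oval, on the side where $G<g$. The $\T^2$-bundle is trivial over this disc, so by Stokes' theorem $A=(I_1,I_2,y)$ is a system of actions for $H_0$. Put $\tau=2\pi\partial_gY$; this is the period of the reduced flow of $G$. The frequencies $\omega=\partial H_0/\partial A$ are
\begin{equation}\label{freq}
\omega_i=\omega_i^0-2\pi\e\,\frac{\partial_{I_i}Y}{\tau}\quad(i=1,2),\qquad \omega_3=\frac{2\pi\e}{\tau}.
\end{equation}
As functions of the state $(L,g)$, define
\[
\nu=\frac{\omega_2}{\omega_1},\qquad\Omega=\frac{\omega_3}{\omega_1},\qquad j=\nu-\frac pq,\qquad X=2\Delta\,\partial_g\log\tau .
\]

\begin{lemma}\label{deriv}
At a tame state $c\le\tau\le C/\rho$, the derivatives of $Y$ are polynomial, and
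\begin{gather*}
\omega_i=\omega^0_i+O(\e)\quad(i=1,2),\qquad j=(1+o(1))\kappa J,\qquad X=O(\Delta/\tilde\rho)=O(\la^5),\\
\partial_L\nu=\kappa+o(1),\qquad \partial_g\nu=O(\e/\tilde\rho),\qquad \partial_L\log\Omega=O(1/\tilde\rho),\qquad
\partial_g\log\Omega=-\frac{X}{2\Delta}+O(\e/\tilde\rho).
\end{gather*}
In case (A), $X=O(1/\la)$. Near $\cK$, $X=2\Delta\,d\log\tau^0/dg+o(1)$.
\end{lemma}
\begin{proof}
The bound $\tau\ge c$ holds because the reduced vector field is uniformly Lipschitz. The derivatives of the area with respect to $g$ and $I$ are $\oint dt$ and $-\oint\partial_IG\,dt$.

In the first two cases, let $(I',g')$ be complex and within $c\tilde\rho$ of $(I,g)$. Apply Lemma \ref{key} to $G^*$ with $f=G(I',\cdot)-G^*-(g'-g)$. This is allowed since $|I-I^*|+\e\la^{10}=o(\Delta)$. It shows that $\nabla Y$ is holomorphic and $O(\tau)$ on this ball, and that $|\partial_gY|$ is comparable with $\tau$ there. The same holds for real $g'$ within $c\rho$ of $g$. As the total area is finite, $\tau\le C/\rho$.

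In the third case these facts follow from compactness. Near a minimum one uses the convergence of the Birkhoff normal form in one degree of freedom, which continues $Y$ holomorphically across the critical value. In this case $\tau$ also converges to $\tau^0$, together with its $g$-derivative.

The estimates now follow from \eqref{freq}, Cauchy's inequalities and \eqref{small}.
\end{proof}

The \emph{hole} is the set of states near a minimum in $\cK$ for which $y<\e^{13}$.

\begin{lemma}\label{aa}
Near a tame state outside the hole there are action-angle coordinates $(A,\varphi)$ with the following property. Their parametrization of the phase space is holomorphic, with values in $D(r/3,s/3)$, for $A$ in a complex ball of inverse polynomial radius and
\[
|\mathrm{Im}\,\varphi_1|,\ |\mathrm{Im}\,\varphi_2|\le c,\qquad |\mathrm{Im}\,\varphi_3|\le c/\tau .
\]
\end{lemma}
\begin{proof}
On the oval $1/|d_zG|$ is polynomial, and the length of the oval is $O(\tau)$. So the invariant $3$-torus is covered by polynomially many flow boxes of inverse polynomial size. In each box, $(I,G)$ and three conjugate times ${\bf t}$ are holomorphic canonical coordinates with polynomial bounds. The transition maps are translations of ${\bf t}$ by functions of $(I,G)$, so the bounds add up along the oval.

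Hence the joint flow of $(I,G)$, started from a local Lagrangian section, is holomorphic for $(I,g)$ in a ball of inverse polynomial radius and ${\bf t}$ near a real period cell. The three vector fields are bounded and conserve $I$, so this flow extends to $|\mathrm{Im}\,{\bf t}|\le c$. Finally,
\[
{\bf t}=\varphi_1\nabla I_1+\varphi_2\nabla I_2+\varphi_3\nabla Y,
\]
with gradients taken in $(I,g)$, and $\nabla Y=O(\tau)$.
\end{proof}

\subsection{Channels}

Fix $\zeta=\e^n$, with $n$ so large that all the polynomial quantities above, and the finitely many products of them used below, are $o(\zeta^{-1/4})$.

A vector $k=(k_1,k_2,m)\in\Z^3\setminus\{0\}$ is \emph{short} if $|k_1|,|k_2|\le K$ and $|m|\le K\tau$. It is \emph{principal} if $(k_1,k_2)$ is a nonzero multiple of $(-p,q)$. Suppose that $k$ is short and $|k\cdot\omega|\le\zeta$ at a tame state. Then $|k_1+k_2\nu|\le CK\e\le C\la^{-11}$. It follows that $k_2\ne0$, since otherwise $k_1=0$ and $|k\cdot\omega|\ge\omega_3>\zeta$. Put $j_k=\nu+k_1/k_2$. If $k$ is principal, $j_k=j$. If it is not, then $|k_1+k_2p/q|\ge1/q$, and therefore
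\begin{equation}\label{nonp}
|k_2j|\ge\frac1{2q},\qquad |j_k|\le C\la^{-9}|j| .
\end{equation}
For $\Delta\le4\Delta_0$ we have $|k_2j|\le C\la^{-7/2}$ by \eqref{JD}. So at these depths $k$ must be principal.

A \emph{channel state} is a tame state at which some short $k$ satisfies
\[
|k\cdot\omega|+|D^2H_0[k,k]|\le\zeta .
\]

\begin{lemma}\label{chan}
At a channel state, $k$ is principal and $X=1+o(1)$. The values of $e$ at all states within distance $2\zeta$ of a channel state form a set of outer measure $o(\e^3)$.
\end{lemma}
\begin{proof}
Up to polynomial multiples of $\zeta$, the vector $k$ is tangent to the energy surface, the function $j_k+m\Omega/k_2$ vanishes, and so does its derivative along $k$. Along $k$, the relation $h+\e g=E_1$ gives
\[
dg/dL=-\omega_1^0\,(j_k+O(\e))/\e .
\]
Since $|j_k|\le|j|$, Lemma \ref{deriv}, \eqref{small} and \eqref{JD} show that the derivative in question equals
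\begin{align*}
\frac{d\nu}{dL}-j_k\frac{d\log\Omega}{dL}+o(1)
&=\kappa-(1+o(1))\frac{\omega_*Xj_k^2}{2\e\Delta}+o(1)\\
&=\kappa\Bigl(1-(1+o(1))X\frac{j_k^2}{j^2}\Bigr)+o(1).
\end{align*}
Thus $Xj_k^2/j^2=1+o(1)$. Since $X=O(\la^5)$, \eqref{nonp} excludes non-principal $k$. So $j_k=j$ and $X=1+o(1)$.

For each sign of $J$, use $(e,g)$ as coordinates on the band, and put $\phi=j/\Omega$. We have $\partial_L\phi=(\kappa+o(1))/\Omega$. So $\phi$ is monotone in $e$, and $1/\partial_e\phi$ and the derivatives of $\phi$ are polynomial. A principal $k$ is tangent to the levels of $e$. Hence, at a channel state $(e_1,g_1)$, both $\phi+m/k_2$ and $\partial_g\phi$ are polynomial multiples of $\zeta$.

Choose $g'\in\sqrt\zeta\,\Z$ within $\sqrt\zeta$ of $g_1$. By Taylor's formula, $\phi(e_1,g')+m/k_2$ is a polynomial multiple of $\zeta$. This confines $e_1$ to an interval whose length is a polynomial multiple of $\zeta$, and which is determined by $g'$, $k$, the sign of $J$ and the oval. There are $O(\zeta^{-1/2})$ choices of $g'$, and polynomially many choices of $k$. There are also polynomially many ovals: in the first two tame cases they have disjoint collars of area at least $c\rho$, and near $\cK$ their number is bounded. Even after each interval is enlarged by $C\zeta$, the total length is a polynomial multiple of $\sqrt\zeta$, hence $o(\e^3)$.
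\end{proof}

\begin{lemma}\label{trap}
Let $|t-t_0|\le T_\e$. Suppose that at time $t$ the orbit is outside the hole and $|e-e_0|\le\e^3$. Suppose also that either $\Delta=\Delta_0$, or case (B) holds with $\Delta\ge\Delta_0$, $X\ge1/2$, and the state has depth at most $c_0$ or lies within $o(1)$ of $\cK$. Then there is a channel state within distance $\zeta$.
\end{lemma}
\begin{proof}
All states within distance $\zeta$ are tame. Follow the orbit from $t$ towards $t_0$. It leaves this ball, because $\Delta(t_0)=0$. We claim that, before reaching distance $\zeta/2$, it passes through a point $A^\sharp$ at which all short vectors with $|k\cdot\omega|\le\zeta^2$ are parallel.

If $\Delta=\Delta_0$, every point will do. Indeed, all such vectors are principal, and two independent ones would have an integer combination $(0,0,m')\ne0$ of polynomial size. This is incompatible with the lower bound on $\omega_3$.

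If $X\ge1/2$, Lemma \ref{deriv} and \eqref{small} show that the Jacobian of $(L,g)\mapsto(\nu,\log\Omega)$ is
\[
-(1+o(1))\kappa X/(2\Delta).
\]
So this map is bi-Lipschitz on the ball, with polynomial constants. Two independent short vectors $k,k'$ with $|k\cdot\omega|,|k'\cdot\omega|\le\zeta^2$ force the direction of $\omega$ to be within a polynomial multiple of $\zeta^2$ of that of $\pm k\times k'$. The corresponding states are covered by polynomially many discs whose diameters add up to $o(\zeta)$. These cannot contain the path, and the claim follows.

Apply Lemma \ref{avg} in the coordinates of Lemma \ref{aa}, on the ball of radius $\zeta^3$ about $A^\sharp$. Take $\omega=\omega(A^\sharp)$, $W=H_0-\omega\cdot A$, $f=R$, $\beta=\zeta^2$ and $N=K$. The speed is a polynomial multiple of $\zeta^3$, and $\varrho$ is negligible, so the hypotheses hold. By the analyticity widths in Lemma \ref{aa}, the nonzero harmonics of $Z$ which are not short add up to $O(\tau e^{-cK})$. The short ones, if there are any, are parallel to one short vector $k$.

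Therefore, for a time $T_\e$ and until they have moved by $\zeta^3/4$, the actions stay negligibly close to the line $A^\sharp+\R k$, or to $A^\sharp$ if there is no such $k$. They do move by $\zeta^3/4$ within this time. So $k$ exists, and $H_0-E_1$ is negligible on a segment of the line, issuing from $A^\sharp$, of length comparable with $\zeta^3$. The third derivatives of $H_0$ are polynomial. By interpolation, $k\cdot\omega$ and $D^2H_0[k,k]$ are negligible at $A^\sharp$.
\end{proof}

\begin{lemma}\label{hole}
The values of $e$ at the times $|t-t_0|\le T_\e$ when the orbit is in the hole, with $|e-e_0|\le\e^3$, form a set of outer measure $o(\e^3)$.
\end{lemma}
\begin{proof}
The states with $y=0$ form finitely many curves $g=g_c(L)$, with $g_c'=O(1)$. Along such a curve, for each sign of $J$, the derivative $de/dL$ has constant sign and size comparable with $\sqrt\e$. For short $k$ with $k_2\ne0$, Lemma \ref{deriv} gives
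\[
\frac{d}{dL}(k_1+k_2\nu+m\Omega)=k_2(\kappa+o(1))+O(K\e\la^5)=k_2(\kappa+o(1)).
\]
For short $k$ with $k_2=0$ we have $|k\cdot\omega|\ge c\e$. Hence, outside a set of values of $e$ of measure $O(K^3\e^{10})=o(\e^3)$, the corresponding state with $y=0$ satisfies $|k\cdot\omega|\ge\e^{10}$ for all short $k$.

Suppose the orbit is in the hole at a value of $e$ outside this set. Its actions are then within $O(\e^{13})$ of those of this state, which we call $(I^c,0)$. The Birkhoff normal form with parameters gives canonical coordinates $(I,\alpha,\xi,\eta)$ in which $G$ depends only on $I$ and $y=(\xi^2+\eta^2)/2$. Apply Lemma \ref{avg} with $\omega=\omega(I^c,0)$, $W=H_0-\omega\cdot A$, $f=R$, $\beta=\e^{10}$ and $N=K$, on the domains
\[
|I-I^c|<\theta\e^{12},\qquad|\mathrm{Im}\,\alpha|<\theta c,\qquad|\xi\pm i\eta|<\theta\e^6 .
\]
Here $a=c\e^{12}$ and $v=O(\e^{12})$. No short harmonic remains in $Z$. So $I$ and $y$ are constant up to negligible errors for a time $T_\e$. This contradicts $\Delta(t_0)=0$.
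\end{proof}

\subsection{End of the proof}

Suppose that \eqref{goal} fails. Let $t_1$ be the first time at which $|e-e_0|=\e^3$; say $t_1>t_0$.

Consider a subinterval of $[t_0,t_1]$ which starts at depth $\Delta_0$ and on which $\Delta\ge\Delta_0$. At its first instant, Lemmas \ref{trap} and \ref{chan} give $X=1+o(1)$. So case (B) holds, by Lemma \ref{deriv}.

As long as $X\ge1/2$, the orbit satisfies the depth and location hypotheses of Lemma \ref{trap}. This is clear up to depth $c_0$. Beyond that depth, the orbit follows one of the families forming $\cK$, and it cannot reach an end with $d\tau^0/dg\le0$, because there $X\le o(1)$.

Outside the hole, Lemmas \ref{trap} and \ref{chan} improve $X\ge1/2$ to $X=1+o(1)$. Each visit to the hole takes place in a set of states of diameter $O(\e^2)$, on which $X$ varies by $o(1)$. By continuity, $X=1+o(1)$ on the whole subinterval.

Thus, whenever $\Delta\ge\Delta_0$ during $[t_0,t_1]$, the orbit is either in the hole or within $\zeta$ of a channel state. Whenever $\Delta<\Delta_0$, Lemma \ref{inner} shows that $e$ is negligibly close either to $e_0$ or to a value taken at depth $\Delta_0$. By Lemmas \ref{chan} and \ref{hole}, all the values of $e$ on $[t_0,t_1]$ lie in a set of outer measure $o(\e^3)$. But they fill an interval of length $\e^3$. This contradiction proves \eqref{goal} and the proposition. \qed

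\section{Proof of Theorem \ref{sharp}}

Since $\cB$ is open and nonempty, it contains a regular component. Let $\cC$ be a compact neighbourhood of it. By Proposition \ref{finite}, the interior of $\cC$ contains a regular component with energy $E\notin\cE$ and with $\nu_0:=\nu^0$ irrational. We keep $I$ in a small neighbourhood of the corresponding value.

\subsection{The perturbation}

Put $G=M_1M_2$. Near the set $M=(L,0,0)$ there are canonical coordinates $(I,\alpha,G,s)$, $|s|\le2s_0$, where $s$ is the time of the flow of $G$ counted from $M_3=0$. Let $G=g>0$ be small and put $u=\log(M_1/M_2)$. The flow of $G$ satisfies
\[
u'=2M_3,\qquad M_3'=-2g\sinh u,\qquad M_3^2+2g\cosh u=L^2 .
\]
Its period $\tau(L,g)$ is a complete elliptic integral, with
\[
\tau=\frac2L\log\frac1g+O(1),\qquad g\,\partial_g\tau=-\frac2L+o(1)\qquad(g\to0).
\]
Continue the coordinates along this flow. The point $(\alpha,s=\tau)$ is then identified with $(\alpha+b(I,g),0)$, and canonicity gives $\partial_gb=\pm\partial_I\tau$.

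For $|s|\le2\tau$, the derivatives of $(\bx,\bp)$, $\tau$ and $b$ with respect to $(I,\alpha,\log g,s)$ are bounded by powers of $\log(1/g)$. Indeed, along the orbit the vector field in the plane $(u,M_3)$ is bounded below and has bounded derivatives, also with respect to $\log g$. The time is therefore the integral of a form with bounded derivatives over an arc of length $O(\log(1/g))$. Moreover, $(\bx,\bp)$ is transported by rotations which solve a linear equation with antisymmetric matrix.

Put $\vartheta=\alpha-\omega^0(I)s/\e$, and
\[
w_\e=\chi(s)\,\chi_1(I,G)\,(-\cos\vartheta_1+a\cos\vartheta_2).
\]
Here $\chi\in C_c^\infty(-s_0,s_0)$ has integral $1$, $\chi_1$ is a cutoff equal to $1$ in the region of interest, and $a>0$ is a small constant.

The function $w_\e$ is a finite sum of fixed compactly supported smooth amplitudes times factors $e^{i\phi/\e}$, with fixed smooth real phases $\phi$. By non-stationary phase, its Fourier transform on $\R^6$ is $O(|\xi|^{-n})$ for $|\xi|\ge C/\e$, for every $n$ and uniformly in $\e$. Cutting off the frequencies above $2C/\e$ gives a real entire function $\tilde w_\e$. The difference $\tilde w_\e-w_\e$ is negligible in $C^3(\R^6)$, and $|\tilde w_\e|\le e^{C'/\e}$ on the unit strip. We set
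\[
\mu=e^{-2C'/\e},\qquad \e^2Q_\e=\e\mu\,\tilde w_\e .
\]

\subsection{The drifting orbit}

We work on the level $H_\e=E$ and on the section $s=-s_0$, with coordinates $(\vartheta,L,\hat g)$, where $\hat g=\e G/\mu$.

First replace $\tilde w_\e$ by $w_\e$. The pairs $(\vartheta,I)$ and $(s/\e,H+\e G)$ are canonical. Hence $\vartheta$ is constant and $\dot s=\e$ during the passage through the support of $\chi$. In this passage $I$ changes by $-\mu(\sin\vartheta_1,-a\sin\vartheta_2)$, and $H+\e G$ returns to its initial value. As long as $\hat g$ and $\hat g'$ lie in a fixed compact subset of $(0,\infty)$, the return time is $O(\e^{-2})$ and the return map is
\begin{equation}\label{map}
\begin{aligned}
\hat g'&=\hat g+\omega_1^0\sin\vartheta_1-a\omega_2^0\sin\vartheta_2,\\
L'/\mu&=L/\mu+a\sin\vartheta_2,\\
\vartheta'&=\vartheta+\omega^0(I')\tau(L',g')/\e+b(I',g'),
\end{aligned}
\end{equation}
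up to an error $O(\mu)$ in the first line.

Now restore $\tilde w_\e$. In the variables $(\vartheta,I/\mu,\hat g,s)$, the added vector field is negligible together with its first derivatives, by the bounds of the previous subsection. In these variables the flow just computed has polynomial derivatives. So \eqref{map} holds for $H_\e$, up to errors which are $C^1$-negligible in $(\vartheta,L/\mu,\hat g)$.

Since $\nu_0$ is irrational, there are $n_0$ and $\eta\in(0,1)$ with the following property. Every graph in the $\vartheta$-plane over an interval of length $n_0$, whose slope stays within $\eta$ of $\nu_0$, has a point with $\vartheta_1\in2\pi\Z$ and $\vartheta_2\in[\pi/3,2\pi/3]+2\pi\Z$, at distance at least $1$ from the ends. Restrict $I$ so that $|\nu^0-\nu_0|<\eta/2$. Choose a small $\delta$ with $(|\nu_0|+1)\delta<\pi/6$, and then constants $a,g_1>0$ much smaller than $\delta$.

Call an arc \emph{admissible} if it is a graph over an interval $[-\delta,\delta]+2\pi n$ of $\vartheta_1$, on which
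\[
\hat g\in[g_1,2g_1],\quad\sin\vartheta_2\ge\tfrac12,\quad
\Bigl|\frac{d\vartheta_2}{d\vartheta_1}-\nu_0\Bigr|\le\eta,\quad
\Bigl|\frac{d\hat g}{d\vartheta_1}\Bigr|\le\sqrt\e,\quad
\Bigl|\frac{dL}{d\vartheta_1}\Bigr|\le\mu .
\]
On such an arc, $d\hat g'/d\vartheta_1\ge\omega_1^0/2$, and $\hat g'$ covers $[g_1,2g_1]$. On the subarc where $\hat g'\in[g_1,2g_1]$, \eqref{map} gives
\[
\frac{d\vartheta'}{d\hat g'}=-\frac{2+o(1)}{\e L\hat g'}\,\omega^0+O(1),\qquad\frac{dL'}{d\hat g'}=O(\mu).
\]
The image of this subarc is therefore a graph over a $\vartheta_1$-interval of length at least $c/\e$. On it
\[
d\vartheta_2/d\vartheta_1=\nu^0+O(\e),\qquad d\hat g/d\vartheta_1=O(\e),\qquad dL/d\vartheta_1=O(\e\mu).
\]
So the image contains an admissible arc. Moreover $L'\ge L+a\mu/3$ at every point.

Start from any admissible arc and take nested preimages. We obtain an orbit whose $L$ increases by a fixed $d>0$ in $O(1/\mu)$ returns, that is, in a time $O(\e^{-2}/\mu)\le\exp(C/\e)$. At its initial point $H-E=O(\mu)$. \qed

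\appendix
\section{Finiteness of the exceptional energies}\label{appA}

We prove Proposition \ref{finite}. The argument needs neither computer algebra nor the hypotheses (H1)--(H3) of \cite{BFS}. It uses Abel inversion, as do several proofs of Bertrand's theorem \cite{SST}.

Let $E\in\cE$, and write $1/\beta$ for the constant value of $\nu^0$. Put $u=\log r$ and $F(u)=F_E(e^u)$. Continue the family of regular components to a maximal interval $l_-<l<l_+$. Let $U_l$ be the corresponding intervals of $u$. By analyticity,
\[
\int_{U_l}\frac{l\,du}{\sqrt{F-l^2}}=\frac\pi\beta\qquad(l_-<l<l_+).
\]
As $l\uparrow l_+$, the $U_l$ decrease to a compact interval containing a multiple root of $F=l_+^2$. If this interval were not a point, the integral would diverge by Fatou's lemma. So it is a point $u_0=\log r_0$, and $r_0$ lies in the radial range of $\cN$.

Integrate the identity, written at $l'$, against $dl'/\sqrt{l'^2-l^2}$ over $(l,l_+)$. This gives
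\begin{equation}\label{width}
|U_l|=\frac2\beta\operatorname{arccosh}\frac{l_+}{l}.
\end{equation}
Letting $l\uparrow l_+$ we find $F''(u_0)=-2\beta^2F(u_0)$. Together with $F'(u_0)=0$ and $F(u_0)>0$, this reads
\begin{equation}\label{circ}
r_0V''(r_0)+(3-\beta^2)V'(r_0)=0,\qquad V'(r_0)>0,\qquad E=V(r_0)+\tfrac12r_0V'(r_0).
\end{equation}

If $l_->0$, then by \eqref{width} the $U_l$ increase to a bounded interval with a multiple root at one end. Fatou's lemma again gives a contradiction. So $l_-=0$, and $\bigcup U_l$ is unbounded. If it is unbounded above, then $F\to0$ at $+\infty$, so $E=\lim_{r\to\infty}V$. Otherwise \eqref{width} gives
\begin{equation}\label{asym}
F_E(r)\asymp r^\beta\qquad(r\to0).
\end{equation}
If $\beta>2$, then $E=\lim_{r\to0}V$. If $\beta<2$, then $F_{E'}=F_E+2(E'-E)r^2\asymp r^\beta$ for every $E'$. Hence, apart from at most two energies, \eqref{asym} holds with the same $\beta$ for all $E\in\cE$.

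Suppose that $\cE$ is infinite. Then \eqref{circ} holds with this $\beta$ at infinitely many radii in a compact interval. By analyticity $V'=kr^{\beta^2-3}$, with $k>0$. For all but one $E$ we then have $F_E\asymp r^{\min(2,\beta^2)}$ at the origin, with an extra logarithm if $\beta^2=2$. Comparison with \eqref{asym} gives $\beta=1$ or $\beta=2$. So $V$ is Keplerian or harmonic, contrary to our assumption. \qed

\section{Proof of Lemma \ref{key}}\label{appB}

The pairs $(b,c)$ such that $c$ is a critical value of $G_b$ form a subanalytic set with finite fibres. Locally, outside a closed null set of parameters, it is a finite union of disjoint analytic graphs $c_i(b)$ \cite{BM88}. Fix $i$ and put $F=G_b-c_i(b)$. If $F\equiv0$ there is nothing to prove.

Otherwise we use Hironaka's theorem, in the form given in \cite{BM97}. Locally in $b$, there is a proper analytic map $\pi$ from a manifold onto the space of the $(b,z)$, which is an isomorphism over $\{F\ne0\}$, such that $F\circ\pi$ and the Jacobian of $\pi$ simultaneously have normal crossings.

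By Sard's theorem, outside a further closed null set, $b\circ\pi$ is a submersion on the manifold and on all intersections of components of the divisor $\{F\circ\pi=0\}$. Near each point of the divisor there are then coordinates $(b,u,v)$ in which, on the fibres of $b$,
\[
F\circ\pi=\text{unit}\cdot u^{m}v^{n},\quad m\ge1,\qquad \pi^*\sigma=\text{unit}\cdot u^{m'}v^{n'}\,du\wedge dv .
\]
A suitable analytic multiple $\xi$ of $u\partial_u$ is tangent to the fibres and to the divisor, and satisfies $\xi(F\circ\pi)=F\circ\pi$. The differences of such local fields are sections of a locally free analytic sheaf. By Cartan's Theorem B for real analytic manifolds \cite{Car,Gra}, there is an analytic $\xi$ with these properties on a whole neighbourhood of the divisor. Being tangent to the divisor, $\xi$ has analytic divergence with respect to $\pi^*\sigma$.

By compactness, the complex flow $\xi^w$ is defined near the divisor for $|w|<w_0$, uniformly for $b$ near $b_0$. Suppose that $\gamma=g-c_i(b)$ is small, with $|\gamma|\ge\rho$, and let $\Gamma$ be an oval of level $g$. For $x\in\Gamma$ put $\Psi(x,w)=\pi(\xi^w(\pi^{-1}x))$. If $w_0$ is small, $\Psi$ takes values in $\cS$, the derivative $\partial_w\Psi$ is bounded, and
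\[
F\circ\Psi=\gamma e^w,\qquad \Psi^*\sigma=\gamma\,U(x,w)\,dw\wedge dt .
\]
Here $dt$ is the time form of $\Gamma$, and $U=1+O(w)$ is the exponential of the integrated divergence.

If $|f|\le c\rho$, Rouch\'e's theorem shows that $(F+f)\circ\Psi=\gamma$ has a unique small solution $w(x)=O(\sup|f|/\rho)$. It is holomorphic in $f$. Let $\Gamma_f$ be the curve $x\mapsto\Psi(x,w(x))$. Along it, $\partial_w[(F+f)\circ\Psi]$ is comparable with $\gamma$, so $|d(F+f)|\ge c\rho$. The time form of $\Gamma_f$ is
\[
\frac{U\,dt}{e^w+\gamma^{-1}\partial_w(f\circ\Psi)}=\bigl(1+O(\sup|f|/\rho)\bigr)\,dt .
\]
If $f$ is real, every real point with $F+f=\gamma$ has $F=\gamma(1+O(c))$. It is therefore of the form $\Psi(x,w)$ with $w$ real and small, and lies on one of the curves $\Gamma_f$.

For levels at a fixed positive distance from all critical values, the same argument applies with $\xi=\nabla G_b/|\nabla G_b|^2$ and no resolution. \qed

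\end{document}
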